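\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\rk}{\mathfrak{r}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\smin}{\underline{\sigma}}
\newcommand{\sav}{\overline{\sigma}}
\begin{document}

\begin{center}
{\LARGE The critical parameter for the $\lambda$-cone property\\[2mm] is of order $2^{-d}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Abstract} A curve has the $\lambda$-cone property if its forward directions make an angle of at least $\arccos\lambda$ with all chords leading to its past. Daniilidis, Deville and Durand-Cartagena constructed a bounded curve of infinite length in $\R^3$ with this property for $\lambda=1/\sqrt5$, and left open whether $\lambda$ can be taken arbitrarily small. We prove that in $\R^d$, $d\ge3$, the critical value of $\lambda$ is positive and equals $2^{-d}$ up to universal constant factors. In $\R^3$ it is at most $3/\sqrt{109}<0.288$.

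\tableofcontents

\section{Introduction}

A curve is self-expanded if it never gets closer to a point it has already visited. Reversing time gives the self-contracted curves of \cite{DLS}, a class which contains the gradient orbits of convex functions. Bounded curves of this kind have finite length in Euclidean spaces (\cite{MP}, \cite{DDDL}, \cite{LMV}), in finite dimensional normed spaces (\cite{ST}) and in many metric spaces (\cite{Z}). The following relaxation comes from \cite{DDD}.

\begin{definition}
Let $0\le\lambda<1$. A continuous curve $\gamma:I\to\R^d$ has the \emph{$\lambda$-cone property} if
\[
\ip{q}{\gamma(s)-\gamma(t)}\le\lambda\,\|\gamma(s)-\gamma(t)\|
\]
whenever $s<t$ and $q$ is a forward secant at $t$, that is, a limit of vectors $\frac{\gamma(t_k)-\gamma(t)}{\|\gamma(t_k)-\gamma(t)\|}$ with $t_k\searrow t$. If moreover $\gamma$ has a nonzero right derivative at every point, it is called a \emph{$\lambda$-eel}.
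\end{definition}

Bounded planar eels have finite length (\cite[Theorem 5.3]{DDD}, see also \cite{AA} for a closely related class). For $d\ge3$ set
\[
\lambda_*(d)=\inf\{\lambda:\ \text{there is a bounded $\lambda$-eel of infinite length in }\R^d\}.
\]
Theorem 4.2 of \cite{DDD} gives $\lambda_*(d)\le1/\sqrt5$, and Remark 4.3 there leaves open whether $\lambda_*(3)>0$. We know of no later improvement of either bound. The positive results \cite[Theorem 3.5]{DDD} and \cite{DT} concern $\lambda$-curves, which satisfy a stronger, metric, condition. Here we determine the order of $\lambda_*(d)$. Put
\[
\Lambda_d=\frac{3}{\sqrt{109}}\,\min\big\{2^{(3-d)/2},\,2^{10-d}\big\}.
\]

\begin{theorem}[critical parameter]\label{main}
There is a universal constant $c>0$ such that
\[
c\,2^{-d}\ \le\ \lambda_*(d)\ \le\ \Lambda_d\ <\ 295\cdot2^{-d}\qquad\text{for all }d\ge3.
\]
\end{theorem}

More precisely, we prove the following two statements.

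\begin{itemize}
\item For $\lambda<c2^{-d}$, every arc of a continuous curve with the $\lambda$-cone property is at most $C2^d$ times as long as its chord, where $C$ is universal (Theorem~\ref{finite}). No differentiability or local rectifiability is assumed.\smallskip
\item For $\lambda>\Lambda_d$, the unit ball of $\R^d$ contains a convergent $\lambda$-eel of infinite length (Theorem~\ref{infinite}).
\end{itemize}

Since $\Lambda_d<1/d$ for every $d\ge3$, this settles, for the cone property, the whole range $\lambda\in[1/d,1/\sqrt5)$ singled out in the introduction of \cite{DDD}. We do not determine the exact value of $\lambda_*(d)$ in any dimension, and we do not optimize $c$.

The first statement uses the mean width method of Manselli and Pucci \cite{MP}. That method needs the normal cones of the convex hull of the past to be large, and an eel can approach its past in many directions at once. The main point is that such an approach is significant only if the relevant directions almost lie in a subspace of low dimension. The second statement refines the nested helices of \cite{DDD} and then adds corrugations in new dimensions, in the spirit of Nash \cite{N}. A cycloid doubles the length in each new dimension, but only on average, so we have to convert an average gain into a pointwise one.

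\medskip

\textbf{Notation.} Derivatives of curves are right derivatives, and $\ell(\gamma)$ is the length of $\gamma$. The letter $G$ denotes a standard Gaussian vector of the ambient space, and $\varphi$ its density. We write $t^{\pm}=\max\{\pm t,0\}$. Numbered results of \cite{DDD} refer to the arXiv preprint.

\section{Acute and almost acute cones}

Our first lemma is a Gaussian form of the inequality conjectured by Bezdek \cite[Conjecture 1.6]{B} for spherical bodies of constant width $\pi/2$. An exponential lower bound appears in \cite{HPS}. We need the exact base $2$, and so we give a full proof.

\begin{lemma}[acute cones]\label{acute}
Let $u_1,\dots,u_m\in\R^n\setminus\{0\}$ satisfy $\ip{u_i}{u_j}\ge0$ for all $i,j$, and let $N=\{x:\ip{x}{u_i}\ge0\text{ for all }i\}$. Then $\Pb(G\in N)\ge2^{-n}$.
\end{lemma}

\noindent\textit{Proof.} For $M>0$ let $U(x)=M\sum_j(\ip{x}{u_j}^-)^3$ and $F=-\nabla U$. Then $U$ is $C^2$, and
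\[
\ip{F(x)}{F(x')}\ge0,\qquad\ip{F(x)}{x}=-3U(x).
\]
For $\theta\in[\pi/2,\pi]$ and $z=p+iq\in\mathbb{C}^n$ put $b=p\sin\theta-q\cos\theta=-\operatorname{Im}(e^{-i\theta}z)$ and
\[
H=\tfrac12\|z\|^2+U(q)+U(b),\qquad Z(\theta)=\int e^{-H}\,dp\,dq .
\]
We claim that $\theta Z'(\theta)\le nZ(\theta)$. This gives $Z(\pi)\le2^nZ(\pi/2)$, that is, $\E e^{-2U(G)}\le2^n(\E e^{-U(G)})^2$. Letting $M\to\infty$ we get $\Pb(G\in N)\le2^n\Pb(G\in N)^2$. The lemma follows, because $\sum u_j$ is an interior point of $N$.

To prove the claim, fix $\theta$ and let $\E$ refer to the probability $e^{-H}dp\,dq/Z(\theta)$. With $\alpha=F(q)$ and $\beta=F(b)$,
\[
P:=Z'(\theta)/Z(\theta)=\E\ip{\beta}{\operatorname{Re}(e^{-i\theta}z)} .
\]
The Hamiltonian system $\dot q=\partial_pH$, $\dot p=-\partial_qH$ reads
\[
\dot z=iz+\alpha-e^{i\theta}\beta .
\]
Its flow is complete and preserves both $H$ and our probability. All quantities below are bounded by polynomials in $H$, hence integrable. Set $S(r)=\E\ip{\alpha(0)}{\beta(r)}\ge0$ and
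\begin{equation}\label{zeta}
\zeta_s=z(0)-\int_0^se^{i(\theta-r)}\beta(r)\,dr=e^{-is}z(s)-\int_0^se^{-ir}\alpha(r)\,dr .
\end{equation}
Using both expressions we find
\[
\frac{d}{ds}\|\zeta_s\|^2=-2\ip{\operatorname{Re}(e^{-i\theta}z(s))}{\beta(s)}+2\int_0^s\cos(\theta-s+r)\ip{\alpha(r)}{\beta(s)}\,dr .
\]
Write $\zeta=\zeta_\theta=\xi+i\eta$. By stationarity,
\begin{equation}\label{sum}
\E\|\xi\|^2+\E\|\eta\|^2=\E\|z\|^2-2\theta P+2\int_0^\theta r\cos r\;S(\theta-r)\,dr .
\end{equation}
Now regard $\zeta$ as a function of the initial point. Along the flow it satisfies $\dot\zeta(t)=i\zeta(t)+\alpha(t)-\beta(t+\theta)$. As $\E\ip{\xi}{\eta}$ is constant in time,
\[
\E\|\xi\|^2-\E\|\eta\|^2=\E\ip{\eta}{\beta(\theta)}-\E\ip{\eta}{\alpha(0)} .
\]
By \eqref{zeta},
\[
\eta=-b(\theta)+\int_0^\theta\sin r\;\alpha(r)\,dr=q(0)-\int_0^\theta\sin(\theta-r)\,\beta(r)\,dr .
\]
Pairing the first expression with $\beta(\theta)$ and the second with $\alpha(0)$ gives
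\begin{equation}\label{diff}
\E\|\xi\|^2-\E\|\eta\|^2=3\,\E\big(U(q)+U(b)\big)+2\int_0^\theta\sin r\;S(\theta-r)\,dr .
\end{equation}
Subtract \eqref{diff} from \eqref{sum}. Since $r\cos r\le\sin r$ on $[0,\pi]$, we obtain $2\theta P\le\E\|z\|^2$. Finally, integration by parts gives $\E\|z\|^2+3\,\E(U(q)+U(b))=2n$. Thus $\theta P\le n$.\hfill$\square$

\bigskip

We shall allow slightly negative scalar products among vectors which span few dimensions. For a finite family of unit vectors define the \emph{effective rank}
\[
\rk\big((u_i)\big)=\sup\Big\{\operatorname{tr}\Big[\Big(\sum\alpha_i\,u_i\otimes u_i\Big)^{1/2}\Big]:\ \alpha_i\ge0,\ \sum\alpha_i=1\Big\}.
\]
Denoting it by $\rk$, we have, for all $\alpha_i\ge0$,
\begin{equation}\label{rank}
\E\max_i|\ip{G}{u_i}|\le\rk,\qquad\Big\|\sum\alpha_i\,u_i\otimes u_i\Big\|_{HS}\ge\frac{\sum\alpha_i}{\rk},
\end{equation}
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. Indeed, write the maximum as $\ip{G}{\xi}$ with a random $\xi\in\{\pm u_i\}$. In an eigenbasis of $\E\,\xi\otimes\xi$, with eigenvalues $s_q^2$, the Cauchy--Schwarz inequality gives $\E\ip{G}{\xi}\le\sum s_q\le\rk$. The second estimate follows from H\"older's inequality $\sum s_q^2\le(\sum s_q)^{2/3}(\sum s_q^4)^{1/3}$.

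\begin{proposition}[almost acute cones]\label{almost}
For every $C_0\ge1$ there is $\rho_*\in(0,1/2]$ with the following property. Let $(u_i)$ be a finite family of unit vectors of $\R^d$, and let $\rho_i\in(0,\rho_*]$. Put $I_m=\{i:\rho_i\ge2^{-m}\}$ and assume that
\[
\ip{u_i}{u_j}\ge-\rho_i\rho_j\ \text{ for all }i,j,\qquad\rk\big((u_i)_{i\in I_m}\big)\le C_0m\ \text{ for all }m\ge1 .
\]
Then the cone $N=\{x:\ip{x}{u_i}\ge0\text{ for all }i\}$ satisfies
\[
\E\big[\ip{G}{u_l}\,1_N(G)\big]\ge2^{-d-4}\qquad\text{for every }l .
\]
\end{proposition}

\noindent\textit{Proof.} We may assume that the $u_i$ are distinct. Let $D_m=2C_0^2m^2$, and let $\sum'$ denote summation over those $m$ with $2^{-m}\le\rho_*$. Choose $\rho_*$ so that $\sum'2^{-m}D_m^2\le1/50$. Note that
\begin{equation}\label{dyadic}
\rho_i\le{\sum}'\,2^{-m}\,1_{I_m}(i).
\end{equation}

\textit{Step 1: the cone generated by the $u_i$.} Let $v=\sum\alpha_iu_i$ with $\alpha_i\ge0$, and set $\varrho=\sum\alpha_i\rho_i$ and $A_m=\sum_{I_m}\alpha_i$. The vectors $\tilde u_i=(u_i,\rho_i)\in\R^{d+1}$ have scalar products in $[0,2]$. Hence, by \eqref{rank},
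\[
\|v\|^2+\varrho^2\ge\frac12\sum_{i,j\in I_m}\alpha_i\alpha_j\ip{\tilde u_i}{\tilde u_j}^2\ge\frac12\Big\|\sum_{I_m}\alpha_i\,u_i\otimes u_i\Big\|_{HS}^2\ge\frac{A_m^2}{2C_0^2m^2}.
\]
With \eqref{dyadic} this gives $\varrho\le\frac1{50}(\|v\|^2+\varrho^2)^{1/2}$, so $\varrho\le\|v\|$. Consequently
\begin{equation}\label{step1}
A_m\le2C_0m\|v\|,\qquad\ip{v}{u_i}\ge-\rho_i\|v\|\ \text{ for all }i .
\end{equation}
Also $0\notin\operatorname{conv}\{u_i\}$, so $N$ has nonempty interior.

Let $P_m$ be the metric projection onto the convex cone $K_m$ generated by $(u_i)_{I_m}$. Recall that $\|P_my\|=\max\{\ip{y}{v}:v\in K_m,\ \|v\|\le1\}$. By \eqref{step1}, \eqref{rank} and the Gaussian Poincar\'e inequality,
\[
\E\|P_mG\|\le D_m,\qquad\E\|P_mG\|^2\le D_m^2+1\le2D_m^2 .
\]

\textit{Step 2: the facets of $N$.} Let $\nu$ be the law of $G$ conditioned on $N$. Let $\sigma_i$ be the measure $\varphi\,d\mathcal H^{d-1}/\Pb(G\in N)$ on $N\cap u_i^\perp$, with mass $|\sigma_i|$. Put $X=\sum\rho_i|\sigma_i|$. We show that $X\le1$. The divergence theorem reads
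\begin{equation}\label{div}
\sum_i\int\ip{V}{u_i}\,d\sigma_i=\int\big(\ip{V(x)}{x}-\operatorname{div}V(x)\big)\,d\nu .
\end{equation}
Take $V(x)=\E\,p$, where $p=P_m(G-x)$ and $x\in N$. Then $\|p\|\le\|P_mG\|$, and $\ip{x}{p}\le\ip{G}{p}\le\|P_mG\|^2$. Moreover $-\operatorname{div}V=\E\ip{G}{p}$. So the right-hand side of \eqref{div} is at most $4D_m^2$.

By \eqref{step1}, $\ip{p}{u_i}\ge-\rho_i\|p\|$ for all $i$. If $i\in I_m$ and $x\perp u_i$, we also have $\ip{p}{u_i}\ge\ip{G-x}{u_i}=\ip{G}{u_i}$, and hence $\ip{p}{u_i}\ge\ip{G}{u_i}^+-\rho_i\|p\|$. Therefore
\[
\frac1{\sqrt{2\pi}}\sum_{I_m}|\sigma_i|\le4D_m^2+D_mX .
\]
Summing by means of \eqref{dyadic} yields $X\le\sqrt{2\pi}\,(4+X)/50$, so $X\le1$.

\textit{Step 3: conclusion.} The function
\[
f(t)=\Pb\big(\ip{G}{u_i}+t\rho_i\ge0\text{ for all }i\big)
\]
is log-concave by Pr\'ekopa's theorem, and $f'(0)=Xf(0)$. Thus $f(t)\le f(0)e^{Xt}$. Let $G_0$ be a standard Gaussian variable. Lemma~\ref{acute}, applied to the $\tilde u_i$, gives
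\[
2^{-d-1}\le\E f(G_0)\le e^{1/2}f(0).
\]
Hence $\Pb(G\in N)\ge2^{-d-2}$. Finally use \eqref{div} with $V=(1-e^{-t})u_l$, where $t=\ip{x}{u_l}$. The left-hand side is at least $-\rho_lX\ge-1/2$, and the integrand on the right is at most $2t-1$. So $\int t\,d\nu\ge1/4$.\hfill$\square$

\section{Length of curves with the $\lambda$-cone property}

We first treat a discrete version of the problem.

\begin{definition}[$\lambda$-chain]
A sequence $x_0,\dots,x_n$ with nonzero steps $\Delta_k=x_{k+1}-x_k$ is a \emph{$\lambda$-chain} if
\[
\ip{\Delta_k}{x_i-x_k}\le\lambda\|\Delta_k\|\,\|x_i-x_k\|\qquad\text{for }i\le k<n .
\]
Its length is $\sum\|\Delta_k\|$.
\end{definition}

Consecutive points of a chain form a chain, and the last step may be shortened. By convexity of the norm,
\begin{equation}\label{lyap}
\|x_{k+1}-x_i\|\ge\|x_k-x_i\|-\lambda\|\Delta_k\|\qquad(i\le k),
\end{equation}
which is the discrete form of \cite[Lemma 4.1]{DDD}.

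\begin{proposition}[length of chains]\label{chain}
There are universal constants $B\ge1$ and $\varepsilon>0$ such that, for all $d\ge1$ and $0\le\lambda\le\varepsilon2^{-d}$, every $\lambda$-chain $x_0,\dots,x_n$ in $\R^d$ has length at most $B2^d\|x_n-x_0\|$.
\end{proposition}

\noindent\textit{Proof.} Fix $C_1\ge1$ such that
\begin{equation}\label{C1}
3+\sum_{q\ge1}\min\{2,\,36q2^{-q}R\}\le C_1(1+\log_2R)\qquad\text{for all }R\ge1 .
\end{equation}
Let $\rho_*$ be given by Proposition~\ref{almost} for $C_0=3C_1$. Set $B=672C_1$ and $\varepsilon=\rho_*^2/(4B)$. In this proof, a chain in $\R^d$ means a $\lambda$-chain with $\lambda\le\varepsilon2^{-d}$.

We argue by induction on $n$, for all dimensions at once. The case $n=1$ is trivial. Assume the result for fewer than $n$ steps. For a chain with $n$ steps put $w=\|x_n-x_0\|$, $w'=\|x_{n-1}-x_0\|$ and $h=\|\Delta_{n-1}\|$. Then $h\le w+w'$ and $w'\le w+h/4$ by \eqref{lyap}, so $w'\le2w$ and $h\le3w$. The length is thus at most $2B2^dw+3w$, and we have an a priori bound:
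\begin{equation}\label{apriori}
\begin{gathered}
\text{in every dimension $d$, a chain with at most $n$ steps}\\
\text{is at most $4B2^d$ times as long as its chord.}
\end{gathered}
\end{equation}
We must improve $4B$ to $B$.

Consider a chain $x_0,\dots,x_p$ in $\R^d$ with $p\le n$. For $i<p$ put
\[
w_i=x_p-x_i,\quad u_i=\frac{w_i}{\|w_i\|},\quad\ell_i=\sum_{k\ge i}\|\Delta_k\|,\quad R_i=\frac{4B2^d\|w_i\|}{\ell_i}.
\]
By \eqref{apriori}, $R_i\ge1$. Furthermore $\lambda\ell_i\le\rho_*^2\|w_i\|/R_i\le\|w_i\|/2$. Hence \eqref{lyap} gives
\begin{equation}\label{comp}
\|x_k-x_i\|\le2\|w_i\|,\qquad\|x_p-x_k\|\le3\|w_i\|\qquad(i\le k\le p).
\end{equation}
For $i<j<p$ it also gives $\|w_i-w_j\|\le\|w_i\|+\lambda\ell_j$. Squaring and using $\lambda\ell_j\le\|w_j\|$, we get
\begin{equation}\label{angles}
\ip{u_i}{u_j}\ge-\lambda\ell_j/\|w_j\|\ge-\rho_*^2/R_j .
\end{equation}

\textit{Step 1: a long final part forces a small effective rank.} We claim that
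\begin{equation}\label{few}
\rk(u_0,\dots,u_j)\le C_1(1+\log_2R_j)\qquad(j<p).
\end{equation}
For $i\le j$ let $a_i=(x_j-x_i)/\|w_i\|$, so that $\|a_i\|\le2$. By \eqref{lyap}, the sequence $k\mapsto\|x_k-x_i\|$, $j\le k\le p$, has total variation at most $\|w_j\|+2\lambda\ell_j\le2\|w_j\|$. By \eqref{comp}, its square has total variation at most $8\|w_i\|\|w_j\|$. For $i=j$ this bound is $8\|w_j\|^2$, which is at most $24\|w_i\|\|w_j\|$ for every $i\le j$. Since $\|y-x_i\|^2-\|y-x_j\|^2-2\ip{x_j-x_i}{y}$ does not depend on $y$, we deduce
\begin{equation}\label{bv}
\sum_{k\ge j}|\ip{a_i}{\Delta_k}|\le16\|w_j\| .
\end{equation}

Let $(\alpha_i)_{i\le j}$ be a probability vector. Let $s_1^2\ge s_2^2\ge\dots$ be the nonzero eigenvalues of $\sum\alpha_i\,a_i\otimes a_i$, with orthonormal eigenvectors $e_q$. Then $0<s_q\le2$, and
\[
e_q=s_q^{-2}\sum_i\alpha_i\ip{a_i}{e_q}\,a_i,\qquad\sum_i\alpha_i|\ip{a_i}{e_q}|\le s_q .
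\]
Let $\Pi$ be the orthogonal projection onto the span of $e_1,\dots,e_q$. By \eqref{bv},
\[
\sum_{k\ge j}\|\Pi\Delta_k\|\le16q\|w_j\|/s_q .
\]
Replace these $q$ coordinates by a single monotone one:
\[
\hat x_k=\Big(x_k-\Pi x_k,\ \sum_{j\le l<k}\|\Pi\Delta_l\|\Big)\in\R^{d-q+1}\qquad(j\le k\le p).
\]
This preserves the lengths of the steps, does not decrease any distance, and does not increase $\ip{\Delta_k}{x_l-x_k}$ for $l\le k$. So $(\hat x_k)$ is a chain in $\R^{d-q+1}$, and \eqref{apriori} yields
\[
\ell_j\le4B2^{d-q+1}\|w_j\|\,(1+16q/s_q).
\]
Since $s_q\le2$, it follows that $s_q\le36q2^{-q}R_j$.

Now $u_i=a_i+w_j/\|w_i\|$. By \eqref{comp}, the matrices with columns $\sqrt{\alpha_i}\,u_i$ and $\sqrt{\alpha_i}\,a_i$ differ by a matrix of rank one and norm at most $3$. The triangle inequality for the trace norm and \eqref{C1} prove \eqref{few}.

\textit{Step 2: the normal cone.} Put $\rho_i=\rho_*\max_{i\le j<p}R_j^{-1/2}$. By \eqref{angles}, $\ip{u_i}{u_j}\ge-\rho_i\rho_j$. If the set $\{i:\rho_i\ge2^{-m}\}$ is nonempty, it equals $\{0,\dots,j\}$ for some $j$ with $R_j\le4^m$. By \eqref{few}, the corresponding effective rank is at most $3C_1m$. Proposition~\ref{almost} therefore gives
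\begin{equation}\label{normal}
\E\Big[\ip{G}{\Delta_{p-1}}\,1_{\{\ip{G}{x_p-x_i}\ge0\text{ for all }i<p\}}\Big]\ge2^{-d-4}\|\Delta_{p-1}\| .
\end{equation}

\textit{Step 3: mean width.} Let $x_0,\dots,x_n$ be a chain, and set $\Psi_k=\E\max_{i\le k}\ip{G}{x_i}$. Then $\Psi_0=0$ and
\[
\Psi_{k+1}-\Psi_k=\int_0^1\E\Big[\ip{G}{\Delta_k}\,1_{\{\ip{G}{x_k+\theta\Delta_k-x_i}\ge0\text{ for all }i\le k\}}\Big]\,d\theta .
\]
Applying \eqref{normal} to the chains $x_0,\dots,x_k,x_k+\theta\Delta_k$, we obtain $\Psi_{k+1}-\Psi_k\ge2^{-d-4}\|\Delta_k\|$.

Use the notation above with $p=n$, and suppose that $\ell_0>B2^d\|w_0\|$. Let $j$ be the last index with $\ell_j\ge\ell_0/2$. By \eqref{comp}, $R_j<24$, so $\rk(u_0,\dots,u_j)\le6C_1$. The first $j+1$ steps have total length greater than $\ell_0/2$. Thus, by \eqref{rank} and \eqref{comp},
\[
2^{-d-5}\ell_0<\Psi_{j+1}=\E\max_{i\le j+1}\ip{G}{x_i-x_n}\le3\|w_0\|(6C_1+1)\le21C_1\|w_0\| .
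\]
This says that $\ell_0<B2^d\|w_0\|$, a contradiction.\hfill$\square$

\begin{theorem}[finite length]\label{finite}
Let $0\le\lambda<\varepsilon2^{-d-1}$, and let $\gamma:I\to\R^d$ be a continuous curve with the $\lambda$-cone property. Then
\[
\ell(\gamma|_{[a,b]})\le2B\,2^d\,\|\gamma(b)-\gamma(a)\|\qquad\text{for all }a<b\text{ in }I .
\]
In particular, $\gamma$ has finite length if it is bounded.
\end{theorem}

\noindent\textit{Proof.} Let $\lambda'=\varepsilon2^{-d-1}$. Call an interval $[t,t']$ \emph{good} if
\[
\ip{\gamma(t')-\gamma(t)}{\gamma(s)-\gamma(t)}\le\lambda'\|\gamma(t')-\gamma(t)\|\,\|\gamma(s)-\gamma(t)\|\quad\text{for all }s\le t,
\]
and \emph{bad} otherwise. By compactness of the sphere, $[t,t']$ is good for all $t'>t$ sufficiently close to $t$.

For every $\eta>0$, each compact interval $[u,v]\subset I$ has a finite partition whose bad intervals have chords of total length at most $\eta$. To see this, consider the set of $T\in[u,v]$ such that $[u,T]$ has this property for every $\eta$. It contains $u$, and by continuity of $\gamma$ it contains its supremum. That supremum is $v$, since otherwise we could append a good interval.

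Hence any partition of $[a,b]$ has a refinement $(t_k)$ with the same property. Put $x_k=(\gamma(t_k),h_k)\in\R^{d+1}$, where $h_0=0$ and
\[
h_{k+1}-h_k=\begin{cases}0&\text{if $[t_k,t_{k+1}]$ is good},\\ \|\gamma(t_{k+1})-\gamma(t_k)\|/\lambda'&\text{if it is bad}.\end{cases}
\]
After deleting zero steps, $(x_k)$ is a $\lambda'$-chain. For good steps this is clear. For bad steps, $h_i\le h_k$ gives
\[
\ip{\Delta_k}{x_i-x_k}\le\|\gamma(t_{k+1})-\gamma(t_k)\|\,\|x_i-x_k\|\le\lambda'\|\Delta_k\|\,\|x_i-x_k\| .
\]
By Proposition~\ref{chain}, the polygon defined by the original partition has length at most $B2^{d+1}(\|\gamma(b)-\gamma(a)\|+\eta/\lambda')$. Let $\eta\to0$.\hfill$\square$

\section{Bounded eels of infinite length}

This section is devoted to the following result, which together with Theorem~\ref{finite} proves Theorem~\ref{main}.

\begin{theorem}[eels of infinite length]\label{infinite}
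Let $d\ge3$ and $\Lambda_d<\lambda<1$. There is a $\lambda$-eel $\gamma:[0,\infty)\to\R^d$ of infinite length which lies in the unit ball and converges as $t\to\infty$.
\end{theorem}

We first construct an eel in $\R^3$, then a periodic pattern in the remaining $d-3$ dimensions, and finally we combine the two.

\subsection{Nested helices}

The layout below is that of \cite[Section 4]{DDD}. The helices used there are self-expanded. Giving up this requirement allows a smaller slope, namely $\mu=3/10$.

\begin{lemma}\label{helix}
For $u\ge0$ and $0\le x\le1$,
\[
-x\sin u-\mu^2u\le\mu\sqrt{1+x^2-2x\cos u+\mu^2u^2}.
\]
\end{lemma}

\noindent\textit{Proof.} We have $1+x^2-2x\cos u\ge4x^2\sin^2(u/2)$, so the square root is at least $(2x|\sin(u/2)|+\mu u)/\sqrt2$. As $\mu^2(1+1/\sqrt2)>0.15$, it suffices to prove that
\[
-\sin u\le0.15\,u+0.3\sqrt2\,|\sin(u/2)| .
\]
This is trivial on $[0,\pi]$, and by periodicity it remains to treat $u=2\pi-s$ with $s\in[0,\pi]$. The function $\phi(s)=\sin s-0.3\sqrt2\sin(s/2)+0.15s$ satisfies
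\[
\phi'(s)=\big(\sqrt2\cos(s/2)-1\big)\big(\sqrt2\cos(s/2)+0.85\big).
\]
Hence $\phi(s)\le\phi(\pi/2)=0.7+0.075\pi<0.3\pi$, as required.\hfill$\square$

\begin{proposition}[dimension three]\label{three}
For $3/\sqrt{109}<\lambda<1$ there is an injective unit speed $\lambda$-eel $\beta:[0,\infty)\to\R^3\setminus\{0\}$ which converges to $0$. It is piecewise $C^1$, and it turns by at most $\pi/2$ at each corner.
\end{proposition}

\noindent\textit{Proof.} Since $3/\sqrt{109}=\mu/\sqrt{1+\mu^2}$, we can choose $\tau\in(0,\lambda]$ with $\mu+\tau\le\lambda\sqrt{1+\mu^2}$. Fix an integer $L\ge1+1/\tau$.

For each $H=4^{-m}$, $m\ge1$, we define a block going from $(0,0,4H)$ to $(0,0,H)$. Take an odd integer $n\ge1/H$ and radii
\[
r_i=\frac{H}{2\pi\mu QL^{n-i}}\qquad(1\le i\le n),
\]
where the integer $Q$ is so large that $r_n\le\tau H/8$. The block first descends along the vertical axis to height $3H$. Then, for $i=1,\dots,n$, it moves radially outwards, in the direction $(1,0,0)$, to radius $r_i$, and crosses the slab $2H\le z\le3H$ along a helix of radius $r_i$ and slope $\mu$. This crossing takes a whole number of turns, and goes down for odd $i$ and up for even $i$. The block ends with the segment from $(r_n,0,2H)$ to $(0,0,H)$.

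Each block has length at least $1$. Let $\beta$ be their concatenation, parametrized by arc length. Only the cone property needs to be checked. Let $q$ be a point preceding $\beta(t)$, and put $D=\|q-\beta(t)\|$.

On the first and last segments of a block, $q$ is not below $\beta(t)$, while $\beta'(t)$ points downwards and has horizontal part of norm at most $\tau$. So $\ip{\beta'(t)}{q-\beta(t)}\le\tau D$.

Now let $\beta(t)$ be on a radial segment or a helix. If $q$ belongs to an earlier block, with parameter $H'\ge4H$, then $D\ge H'/4$, and the horizontal part of $q-\beta(t)$ has norm at most $\tau H'/4\le\tau D$. This settles the radial segments, since the earlier points of the current block are no farther from the axis than $\beta(t)$.

On the $i$-th helix, $\beta'(t)$ is a positive multiple of $v=T\pm\mu e_3$, where $T$ is a horizontal unit vector orthogonal to $\beta(t)$. It suffices to show that $\ip{v}{q-\beta(t)}\le(\mu+\tau)D$. For earlier blocks this follows from the previous paragraph. If $q$ is within distance $r_i/L$ of the axis, then
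\[
\ip{T}{q-\beta(t)}=\ip{T}{q}\le r_i/L\le D/(L-1)\le\tau D,
\]
and we are done again. Otherwise $q$ lies on the current helix or on the radial segment just before it. Let $xr_i$ be its distance to the axis, and let $u$ be the angle travelled since $q$. Then
\[
\ip{v}{q-\beta(t)}=r_i(-x\sin u-\mu^2u),\qquad D^2=r_i^2(1+x^2-2x\cos u+\mu^2u^2),
\]
and Lemma~\ref{helix} applies.\hfill$\square$

\subsection{Self-expanded graphs which advance slowly}

\begin{definition}[track]
A \emph{track} in $\R^k$ is a periodic Lipschitz map $y:\R\to\R^k$ which has a right derivative everywhere, such that $y'$ is right-continuous and
\begin{equation}\label{track}
\ip{y'(t)}{y(t)-y(s)}\ge-(t-s)\qquad\text{for all }s<t .
\end{equation}
Its \emph{speed} is $\sigma=\sqrt{1+\|y'\|^2}$. We write $\smin(y)$ for the infimum of $\sigma$ and $\sav(y)$ for its mean over a period. A \emph{profile} is a piecewise affine track in $\R$, with finitely many pieces per period, which satisfies \eqref{track} with $-\kappa(t-s)$ on the right-hand side, for some $\kappa<1$.
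\end{definition}

Condition \eqref{track} says that the graph of $y$ is self-expanded. Our aim is to make $\smin$ of order $2^k$. The first lemma fits a track into a bounded interval.

\begin{lemma}[tapering]\label{taper}
Let $y$ be a track and $0<\rho<1$. There is $K$ such that, for every $\eta>0$, one can find a $K$-Lipschitz map $Y:[0,1]\to\R^k$, with right-continuous right derivative on $[0,1)$, which has the following properties:
\begin{itemize}
\item $Y(0)=0$ and $\|Y(t)\|\le\eta(1-t)$;
\item $Y$ satisfies \eqref{track} for $0\le s<t<1$;
\item its speed is at least $\rho\smin(y)$ on $[0,1)$, and has mean at least $\rho\sav(y)$.
\end{itemize}
\end{lemma}

\noindent\textit{Proof.} Assume that $y(0)=0$, and fix $\rho_1\in(\rho,1)$. For small $\delta>0$ put
\[
\phi(t)=-\delta^{-1}\log(1-t),\qquad Y(t)=\rho_1\delta(1-t)\,y(\phi(t)),\qquad Y(1)=0 .
\]
Then $Y'(t)=\rho_1y'(\phi(t))+O(\delta)$ and
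\[
Y(t)-Y(s)=\rho_1\delta(1-t)\big(y(\phi(t))-y(\phi(s))\big)+O(\delta)(t-s).
\]
Since $\delta(1-t)(\phi(t)-\phi(s))\le t-s$, we get
\[
\ip{Y'(t)}{Y(t)-Y(s)}\ge-(\rho_1^2+O(\delta))(t-s).
\]
The speed of $Y$ is at least $\rho_1\sigma(\phi(t))-O(\delta)$, and
\[
\int_0^1\sigma(\phi(t))\,dt=\int_0^\infty\delta e^{-\delta u}\sigma(u)\,du\longrightarrow\sav(y)\qquad(\delta\to0).
\]
So every sufficiently small $\delta$ works.\hfill$\square$

\begin{lemma}[grafting]\label{graft}
Let $f$ be a profile whose pieces have speeds $\sigma_j$ and occupy proportions $p_j$ of a period. Let $y_j$ be tracks in $\R^k$, one for each piece, and let $\rho<1$. There is a track in $\R^{k+1}$ with
\[
\smin\ge\rho\min_j\sigma_j\,\smin(y_j),\qquad\sav\ge\rho\sum_jp_j\sigma_j\,\sav(y_j).
\]
\end{lemma}

\noindent\textit{Proof.} Taper $y_j$ into $Y_j$. On the piece $[t_j,t_{j+1}]$, of length $h_j$, put $Z(t)=\sigma_jh_jY_j((t-t_j)/h_j)$, and extend periodically. The speed of $(f,Z)$ is $\sigma_j$ times that of $Y_j$, so only \eqref{track} has to be verified.

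Let $\Gamma(t)=(t,f(t),Z(t))$ and $t_j\le t<t_{j+1}$. For $t_j\le s\le t$, inequality \eqref{track} for $Y_j$ gives $\ip{\Gamma'(t)}{\Gamma(t)-\Gamma(s)}\ge0$. For $s<t_j$ we have $f'(t)=f'(t_j)$, $Z(t_j)=0$ and $\|Z(s)\|=O(\eta)(t_j-s)$. Therefore
\[
\ip{\Gamma'(t)}{\Gamma(t_j)-\Gamma(s)}\ge(1-\kappa-O(\eta))(t_j-s)\ge0
\]
for small $\eta$. Adding $\ip{\Gamma'(t)}{\Gamma(t)-\Gamma(t_j)}\ge0$ completes the proof.\hfill$\square$

\bigskip

The longest planar self-expanded curves for a given perimeter of the convex hull are their own evolutes \cite{MP}. This suggests taking a cycloid as the profile.

\begin{lemma}[cycloid]\label{cycloid}
There are profiles with $\sav$ arbitrarily close to $2$.
\end{lemma}

\noindent\textit{Proof.} Define $F$ on $[0,1]$ by $F(\sin^2\theta)=\theta-\sin\theta\cos\theta$, $0\le\theta\le\pi/2$. Then $F'(\sin^2\theta)=\tan\theta$ and $\int_0^1\sqrt{1+F'^2}=2$. We claim that
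\begin{equation}\label{cyc}
F'(u)\big(F(1)-F(s)-F(u)\big)\le1+u-s\qquad(0\le u<1,\ 0\le s\le1).
\end{equation}
Write $u=\sin^2\theta$ and $s=\sin^2\psi$. The right-hand side minus the left-hand side, multiplied by $\cos\theta$, has $\psi$-derivative $-2\sin\psi\cos(\theta+\psi)$. It is therefore minimal at $\psi=\pi/2-\theta$, where it vanishes. This proves \eqref{cyc}.

Let $F_K(0)=0$ and $F_K'=\min\{F',K\}$. Then $F_K$ also satisfies \eqref{cyc}. This is clear while $F'(u)\le K$, and afterwards the left-hand side decreases in $u$. Choose a right-continuous step function $p'$ with $(F_K'-\delta)^+\le p'\le F_K'$, and let $p(t)=\int_0^tp'$. As $p(1)-p(s)\le F_K(1)-F_K(s)$ and $p(u)\ge F_K(u)-\delta u$, we have
\[
p'(u)\big(p(1)-p(s)-p(u)\big)\le(1+K\delta)(1+u-s).
\]
Extend $p$ to $\R$ by $p(t+1)=p(1)-p(t)$. Then
\[
p'(t)(p(t)-p(s))\ge-(1+K\delta)(t-s)\qquad\text{for all }s<t .
\]
Indeed, by symmetry we may take $t=1+u\in[1,2)$. The case $s\in[0,1]$ is the preceding inequality. The case $s<0$ follows from the case $s=0$, since $p\ge0$. The case $s\in[1,t]$ holds by monotonicity. Thus $p/(1+K\delta)$ is a profile. Let $\delta\to0$ and then $K\to\infty$.\hfill$\square$

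\bigskip

The speed of a cycloid drops to $1$ in every period, so iterating it does not increase $\smin$. The next lemma remedies this.

\begin{lemma}[tilting]\label{tilt}
If $y$ is a track in $\R^k$, there is a track in $\R^{k+1}$ with $\smin\ge\frac12\sqrt{\smin(y)\sav(y)}$.
\end{lemma}

\noindent\textit{Proof.} Put $M=\sqrt{\sav(y)/\smin(y)}$ and $h(t)=\frac{M}{\sav(y)}\int_0^t\sigma$. As $h$ increases, $\Gamma(t)=(t,h(t),y(t))$ satisfies $\ip{\Gamma'(t)}{\Gamma(t)-\Gamma(s)}\ge0$ for $s<t$. Rotate the first two coordinates:
\[
T=\frac{t+Mh}{\sqrt{1+M^2}},\qquad z=\frac{h-Mt}{\sqrt{1+M^2}} .
\]
Then $z$ is periodic, and $T$ is an increasing bi-Lipschitz function of $t$ with periodic derivative. So $(z,y)$, viewed as a function of $T$, is a track. The reciprocal of its speed is
\[
\frac{T'}{\|\Gamma'\|}\le\frac{1+Mh'}{M\sigma}\le\frac1{M\smin(y)}+\frac M{\sav(y)}=\frac2{\sqrt{\smin(y)\sav(y)}} .
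\]
This is the required bound.\hfill$\square$

\begin{proposition}[pointwise gain]\label{gain}
For $k\ge0$ and $g<\max\{2^{k/2},2^{k-7}\}$ there is a track in $\R^k$ with $\smin>g$.
\end{proposition}

\noindent\textit{Proof.} The track in $\R^0$ has speed $1$. A periodic zigzag with slopes $\pm a$, $a<1$, is a profile of constant speed $\sqrt{1+a^2}$. Grafting $k$ times gives the bound $2^{k/2}$. For the other bound we prove the following by induction.

\smallskip
\noindent$(\mathrm P_k)$ \emph{For all $g\in(0,2^{k-7})$ and $\delta>0$ there is a track in $\R^k$ with $\smin>g$ and $\sav>2^k-2^8g-\delta$.}
\smallskip

Statement $(\mathrm P_0)$ is trivial. Assume $(\mathrm P_k)$, and let $0<g<2^{k-6}$.

Suppose first that $g<2^{k-7}$. Take a profile $f$ from Lemma~\ref{cycloid}. For each piece take a track $y_j$ given by $(\mathrm P_k)$ for the parameters $g/\sigma_j$ and $\delta'$. Then $\min_j\sigma_j\smin(y_j)>g$ and
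\[
\sum_jp_j\sigma_j\sav(y_j)>\sav(f)(2^k-\delta')-2^8g .
\]
Lemma~\ref{graft} gives the required track when $\sav(f)$ is close to $2$, $\delta'$ is small and $\rho$ is close to $1$.

Suppose now that $g\ge2^{k-7}$. Then $2^{k+1}-2^8g\le0$, so there is nothing to prove about $\sav$. Apply $(\mathrm P_k)$ with the parameters $2^{k-9}$ and $\delta'$, and then Lemma~\ref{tilt}. We obtain a track in $\R^{k+1}$ with
\[
\smin\ge\tfrac12\sqrt{2^{k-9}(2^{k-1}-\delta')} .
\]
The right-hand side tends to $2^{k-6}>g$ as $\delta'\to0$.\hfill$\square$

\subsection{Constructing the eel in dimension $d$}

\noindent\textit{Proof of Theorem~\ref{infinite}.} For $d=3$ use Proposition~\ref{three}. Let $d>3$. Since $\lambda>\Lambda_d$, Proposition~\ref{gain} provides a track $y$ in $\R^{d-3}$ and numbers $\lambda_0\in(3/\sqrt{109},1)$, $\rho\in(0,1)$ and $\tau\in(0,1/10]$ such that
\[
\frac{\lambda_0}{\rho\smin(y)}+\tau\le\lambda,\qquad6\tau\le\lambda .
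\]
Let $\beta$ be the $\lambda_0$-eel of Proposition~\ref{three}. Choose $0=t_0<t_1<\dots\to\infty$ so that on each $J_j=[t_j,t_{j+1}]$ the curve $\beta$ is $C^1$ and $\beta'$ oscillates by at most $\tau$. Let $\delta_j$ be the distance from $\beta(J_j)$ to the union of the arcs $\beta(J_i)$ with $|i-j|\ge2$. Since $\beta$ is injective and converges to a point outside its image, $\delta_j>0$ and $\delta_j\to0$.

On $J_j$, of length $h_j$, put $Z(t)=h_jY_j((t-t_j)/h_j)$. Here $Y_j$ is a tapering of $y$, with $\eta$ so small that
\[
\|Z(t)\|\le\tau\min\{\delta_j/2,\ t_{j+1}-t\}\qquad(t\in J_j).
\]
The curve $\gamma=(\beta,Z)$ is continuous, has infinite length and converges to $0$. It has a right derivative everywhere, with $\|\gamma'\|\ge\max\{1,\rho\smin(y)\}$.

Let $s<t$, with $s\in[t_i,t_{i+1})$ and $t\in[t_j,t_{j+1})$. Set
\[
A=\ip{\gamma'(t)}{\gamma(s)-\gamma(t)},\qquad D=\|\beta(s)-\beta(t)\|\le\|\gamma(s)-\gamma(t)\| .
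\]
It suffices to show that $A\le\lambda\|\gamma'(t)\|D$.

If $i=j$, then \eqref{track} for $Y_j$ gives $A\le-(1-\tau)(t-s)+(t-s)=\tau(t-s)$.

If $i=j-1$, then $\ip{\beta'(t)}{\beta'(r)}\ge-2\tau$ for $s\le r<t_j$, because $\beta$ turns by at most $\pi/2$ at $t_j$. Splitting $\gamma(s)-\gamma(t)$ at $t_j$, we get
\[
A\le\tau(t-t_j)+2\tau(t_j-s)+\|\gamma'(t)\|\,\|Z(s)\|\le3\tau\|\gamma'(t)\|(t-s).
\]
In both of these cases $D\ge(1/\sqrt2-\tau)(t-s)\ge(t-s)/2$. Hence $A\le6\tau\|\gamma'(t)\|D$.

If $i\le j-2$, then $D\ge\max\{\delta_i,\delta_j\}$, so $\|Z(s)-Z(t)\|\le\tau D$. The cone property of $\beta$ yields
\[
A\le\lambda_0D+\tau\|\gamma'(t)\|D\le\Big(\frac{\lambda_0}{\rho\smin(y)}+\tau\Big)\|\gamma'(t)\|D .
\]
Thus $\gamma$ is a $\lambda$-eel, and a homothety puts it in the unit ball.\hfill$\square$

\end{document}
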